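\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\overleftarrow{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short proofs of the finite-time estimates\\ for inhomogeneous random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ott and Velenik proved a local limit theorem and two-sided positivity, small-ball, excursion and tail estimates for random walks with independent, non-identically distributed increments, with constants that are uniform over a class of step laws. We give a short proof of all these results. One explicit supermartingale bounds the probability of staying positive from above, and the lower bound then follows from the Cauchy--Schwarz inequality. The trajectory estimates with a fixed endpoint become special cases of a single bound for the walk killed outside an interval. The positivity estimate with a free endpoint is obtained under a uniform moment of any order \(p>2\), which answers a question of Ott and Velenik.
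\end{abstract}

\section{Introduction and main results}

\subsection{Background and earlier work}

Let \(S_n=S_0+X_1+\dots+X_n\) have independent increments whose laws may depend on time, as happens when the steps of a homogeneous walk are tilted by different amounts. Applications require estimates on the trajectory that hold at a given time \(n\) and do not depend on the particular sequence of laws. The classical tools, based on exchangeability and the Wiener--Hopf factorisation, are then unavailable.

Ott and Velenik~\cite{OV} established such estimates. Their paper has no single main theorem; its main results are listed in \cite[Section~1.2]{OV}. We prove every statement in that list, in its full range of parameters.

Several related results are known. Denisov, Sakhanenko and Wachtel found the asymptotics of the probability of staying positive for a fixed sequence of increments~\cite{DSW1} and for bounded triangular arrays~\cite{DSW2}. Under a third moment assumption, a uniform upper bound on this probability goes back to Arak~\cite{Arak}; see the account in \cite[Section~1.3]{DSW1}. Xu~\cite{Xu} recently proved uniform upper bounds for killed walks in triangular arrays with i.i.d.\ rows. His starting point is the Sparre Andersen--Spitzer identity, which requires identically distributed steps.

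\subsection{Main results and outline}

The hypotheses are given precisely in Section~\ref{sec:setup} and in the statements referred to below. We write \(f\asymp g\,e^{-\Theta(z)}\) when \(c\,g\,e^{-Cz}\le f\le C g\,e^{-cz}\) for some constants \(c,C>0\), and \(f\asymp g\) when \(cg\le f\le Cg\).

\subsubsection*{Free endpoint}

Let the increments be real and centred, with \(E|X_i|\ge s>0\) and \(E|X_i|^p\le A\) for some \(p>2\). Theorem~\ref{thm:pos} states that, for all \(n\ge1\) and \(u\ge0\),
\[
 P_u(S_1,\dots,S_n\ge0)\asymp\min\Bigl(1,\frac{u+1}{\sqrt n}\Bigr).
\]
When \(p=3\), Theorem~\ref{thm:ball} shows that \(P_0(\max_{k\le n}|S_k|\le\lambda)\) lies between \(e^{-Cn/\lambda^2}\) and \(e^{-cn/\lambda^2}\) for \(\lambda_0\le\lambda\le\sqrt n\). The lower bound holds for all \(\lambda\ge\lambda_0\).

\subsubsection*{Local limit theorem}

Now let the increments be integer-valued and uniformly aperiodic, with uniform exponential moments. Let \(\bar S\) be the centred walk and \(B_n\) its variance. By Theorem~\ref{thm:llt}, for \(x\) on the lattice of \(\bar S_n\) with \(|x|\le\rho n\),
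\[
 P_0(\bar S_n=x)=\frac1{\sqrt{2\pi B_n}}\exp\Bigl(-\frac{x^2}{2B_n}+O\Bigl(\frac1{\sqrt n}+\frac{|x|^3}{n^2}\Bigr)\Bigr).
\]

\subsubsection*{Fixed endpoint}

Let \(\lambda\in[\lambda_0,\infty]\) and \(d(u)=\min(u+1,\lambda-u+1,\sqrt n)\). Under the same assumptions, Theorem~\ref{thm:main} gives
\[
 P_u\bigl(\bar S_1,\dots,\bar S_n\in[0,\lambda],\ \bar S_n=v\bigr)
 \asymp\frac{d(u)d(v)}{n^{3/2}}\,e^{-\Theta(n/\lambda^2+(u-v)^2/n)}
\]
for all \(u,v\in[0,\lambda]\) with \(v\) on the lattice of \(\bar S_n\) and \(|u-v|\le\rho_0n\). Section~\ref{sec:cor} reads off the bridge, excursion and tail estimates of~\cite{OV} from this theorem.

\subsection{Remarks on the proofs and the hypotheses}

\paragraph{What is simpler.}
In~\cite{OV}, the positivity bounds use a truncation coupling, the FKG inequality, conditional moment estimates and a bootstrap in three stages. Here they follow from Lemma~\ref{lem:drift} and a second moment computation. The fixed-endpoint bounds of~\cite{OV} use coarse-graining, a comparison with Gaussian walks, a formula for the Brownian bridge, and separate arguments according to the positions of \(u\) and \(v\) and the size of \(\lambda\). Here one argument for each direction covers all cases. We do not use or reprove the auxiliary statements of~\cite{OV}. The only limit theorem we quote is the Berry--Esseen inequality, and it is used once.

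\paragraph{Origin of the ideas.}
Lemma~\ref{lem:drift} is a Lyapunov function argument in the tradition described in~\cite{MPW}. Its closest precedent is the supermartingale with which Denisov and Wachtel~\cite{DW} control the overshoot of an i.i.d.\ walk. Our function has a second term, which bounds the survival probability directly and tolerates a drift. The order of deductions in Theorem~\ref{thm:pos} (upper bound, second moment, lower bound) is that of Pemantle and Peres \cite[Lemma~3.3]{PP} in the i.i.d.\ case. Theorem~\ref{thm:ball} combines a standard barrier argument with the block argument used in~\cite{OV}. Section~\ref{sec:llt} is a compact form of the classical method of Fourier inversion and Cram\'er tilting~\cite{Petrov}, which~\cite{OV} also follows.

Cutting a bridge into blocks and reversing the last one is standard; see~\cite{ABR} and~\cite{OV}. Xu~\cite{Xu} combines this with a tilt and a survival bound of the form~\eqref{eq:drift} for i.i.d.\ steps, and Section~\ref{sec:ub} has the same scheme. Bounding a killed kernel from below by subtracting the paths that exit, as in Lemma~\ref{lem:tube}, is familiar from heat kernel theory~\cite{FS}.

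\paragraph{Moments.}
The positivity bounds of~\cite{OV} assume \(p=4\), and \cite[Section~1.3]{OV} asks what happens below \(p=3\). The range \(p>2\) in Theorem~\ref{thm:pos} cannot be extended to \(p=2\). Indeed, \cite[Section~1.3]{DSW1} contains a sequence of symmetric increments of variance one, with \(|X_i|\) bounded away from zero, for which \(\sqrt n\,P_u(S_1,\dots,S_n\ge0)\to\infty\).

\section{Setting and conventions}\label{sec:setup}

\subsection{Walks and constants}

The increments \(X_1,X_2,\dots\) are always independent. Under \(P_u\), the walk \(S_k=S_0+X_1+\dots+X_k\) starts from \(S_0=u\in\R\). We set
\[
 \bar X_i=X_i-EX_i,\qquad m_k=\sum_{i\le k}EX_i,\qquad B_k=\sum_{i\le k}\Var X_i,\qquad \bar S_k=S_k-m_k,
\]
\[
 \tau=\min\{k\ge1:S_k<0\},\qquad \bar\tau=\min\{k\ge1:\bar S_k<0\},\qquad h_n(u)=\min\Bigl(1,\frac{u+1}{\sqrt n}\Bigr).
\]
The positive constants \(c,C\) may change from line to line. They, the constants implicit in \(O(\cdot)\), and thresholds such as \(n_0,\lambda_0\) depend only on the parameters fixed in the statement at hand. They never depend on the sequence of laws.

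\subsection{Lattice walks}

Fix \(\delta_0,c_0>0\) and a sequence \(a\in[0,1]^{\Z}\) having the same support as the step law of some irreducible aperiodic walk on \(\Z\). Such a walk can reach \(0\) and \(1\) in the same number of steps, so the differences of points of the support of \(a\) generate \(\Z\). As in~\cite{OV}, let \(\calM=\calM^a_{\delta_0,c_0}\) be the set of probability measures \(\nu\) on \(\Z\) with
\[
 \nu(k)\ge a_k\quad(k\in\Z),\qquad \sum_k\nu(k)e^{tk}\le c_0\quad(|t|\le\delta_0).
\]
A variable \(X\) with law in \(\calM\) has uniform exponential moments and two atoms of mass bounded below. Hence
\begin{equation}\label{eq:mom}
 E|X|^3\le C,\qquad \inf_{b\in\R}E|X-b|\ge c,\qquad c\le\Var X\le C.
\end{equation}
Changing \(X\) into \(-X\) only replaces \(a\) by its mirror image. Our results therefore apply to any block of increments, read in either direction and with either sign.

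\subsection{Tilting}

Suppose that the laws of the \(X_i\) belong to \(\calM\), and let \(|t|\le\delta:=\delta_0/2\). Under \(P^t\), the increments are independent and \(P^t(X_i=k)\) is proportional to \(e^{tk}P(X_i=k)\). Bars always denote centring with respect to \(P\). Put
\[
 H_k(t)=\sum_{i\le k}\ln Ee^{t\bar X_i}.
\]
If \(D\) is an event determined by \(X_1,\dots,X_n\) on which \(\bar S_n-S_0=x\), then
\begin{equation}\label{eq:tilt}
 P(D)=e^{H_n(t)-tx}P^t(D).
\end{equation}

Since \(1/c_0\le Ee^{tX_i}\le c_0\), the tilted laws belong to \(\calM^{a'}_{\delta,c_0^2}\), where \(a'_k=a_ke^{-\delta|k|}/c_0\). This is a class of the same type, so \eqref{eq:mom} holds under \(P^t\), uniformly in \(t\). The first three derivatives of \(\ln Ee^{t\bar X_i}\) are the mean, the variance and the third central moment of \(\bar X_i\) under \(P^t\). It follows that \(E^t\bar X_i\) has the sign of \(t\), and that
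\begin{equation}\label{eq:H}
 |E^t\bar X_i|\le C|t|,\qquad 0\le H_n(t)\le Cnt^2,\qquad cn\le H_n''(t)\le Cn,\qquad |H_n'''(t)|\le Cn.
\end{equation}
As \(H_n'(0)=0\), there is \(\rho>0\) such that, whenever \(|x|\le\rho n\), some \(t_x\in[-\delta,\delta]\) satisfies
\begin{equation}\label{eq:saddle}
 H_n'(t_x)=x,\qquad |t_x|\le C|x|/n.
\end{equation}

\subsection{Two classical inequalities}

Kolmogorov's inequality states that \(P(\max_{k\le n}|M_k|>\lambda)\le EM_n^2/\lambda^2\) for a square-integrable martingale \(M\). The Berry--Esseen inequality \cite[Chapter~V, Theorem~3]{Petrov} states that, with \(N\) standard normal and \(C\) universal,
\[
 \sup_x\bigl|P_0(\bar S_n\le x\sqrt{B_n})-P(N\le x)\bigr|\le CB_n^{-3/2}\sum_{i\le n}E|\bar X_i|^3.
\]

\section{Estimates with a free endpoint}

In this section the increments are real-valued.

\subsection{Staying positive}

The first lemma is the key step. We allow a drift so that the lemma also applies under \(P^t\).

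\begin{lemma}\label{lem:drift}
Let \(p>2\) and \(A,s>0\). There is \(C\) such that, if \(E|X_i|^p\le A\), \(E|X_i|\ge s\) and \(|EX_i|\le\mu\) for all \(i\le n\), then for all \(u\ge0\),
\begin{equation}\label{eq:drift}
 P_u(\tau>n)\le C(u+1)\bigl(n^{-1/2}+\mu\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\epsilon=(p-2)/2\). For \(r\ge1\) to be chosen below, define
\[
 g(z)=(1+z)^{-\epsilon}+e^{-z/r}\quad(z\ge0),\qquad f(y)=\int_0^{y^+}g(z)\,dz\quad(y\in\R).
\]
The first term of \(g\) will pay for the jumps below zero, and the second for the passage of time. The function \(g\) is convex and decreasing, with values in \((0,2]\). Hence, for \(y>0\) and \(x\in\R\),
\begin{equation}\label{eq:taylor}
 f(y+x)-f(y)\le g(y)x-\tfrac12|g'(y)|\,x^2\one_{\{-y\le x\le0\}}+2|x|\one_{\{x<-y\}}.
\end{equation}
For \(x\ge0\) this is concavity. For \(-y\le x\le0\) it is Taylor's formula, since \(f''\le g'(y)\) on \((0,y]\). For \(x<-y\) the left side is negative and the right side is not.

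We may assume \(\mu\le s/2\), as \eqref{eq:drift} is otherwise trivial. Each increment \(X\) then satisfies \(EX^-=\frac12(E|X|-EX)\ge s/4\). Moreover, \(E(|X|;X<-y)\le Ay^{1-p}\). For large \(y\), Cauchy--Schwarz therefore gives
\[
 E(X^2;-y\le X\le0)\ge(s/4-Ay^{1-p})^2\ge2b,\qquad b:=s^2/50.
\]
Taking expectations in \eqref{eq:taylor}, we find \(R=R(p,A,s)>0\) such that, for \(y\ge R\),
\[
 Ef(y+X)-f(y)\le2\mu-\frac br e^{-y/r}-\frac{b\epsilon}{(1+y)^{1+\epsilon}}+\frac{2A}{y^{1+2\epsilon}}\le2\mu-\frac br e^{-y/r}.
\]
Set \(\kappa=be^{-R-1}/2\) and \(r=\min(\sqrt n,\kappa/(2\mu))\). If \(r<1\), then \(\mu>\kappa/2\) and \eqref{eq:drift} is again trivial. Otherwise,
\[
 Ef(y+X)-f(y)\le-\kappa/r\qquad\text{for }y\in[R,R+r].
\]
Let \(T=n\wedge\min\{k\ge0:S_k\notin[0,r]\}\). Then \(f(R+S_k)+\kappa k/r\), stopped at \(T\), is a non-negative supermartingale, so
\[
 E_u\bigl[f(R+S_T)+\kappa T/r\bigr]\le f(R+u)\le2(R+u).
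\]
On \(\{\tau>n\}\), either \(T=n\), in which case \(T/r\ge r\), or \(S_T>r\), in which case \(f(R+S_T)\ge r/2\). Markov's inequality yields \(P_u(\tau>n)\le C(u+1)/r\), which proves \eqref{eq:drift}.
\end{proof}

\begin{theorem}\label{thm:pos}
Let \(p>2\) and \(A,s>0\). There are \(c,C\) such that, if \(n\ge1\) and \(EX_i=0\), \(E|X_i|^p\le A\), \(E|X_i|\ge s\) for all \(i\le n\), then for all \(u\ge0\),
\[
 c\,h_n(u)\le P_u(\tau>n)\le Ch_n(u).
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:drift} with \(\mu=0\). Summing it over time gives
\begin{equation}\label{eq:second}
 E_u(S_{n\wedge\tau}-u)^2=\sum_{k=1}^nE(X_k^2)\,P_u(\tau\ge k)\le Cn\,h_n(u).
\end{equation}
In particular, \(E_uS_{n\wedge\tau}^2\le u^2+C(u+1)\sqrt n\). Next, \(S_k\one_{\{\tau>k\}}=S_{k\wedge\tau}^+\) is a submartingale, so
\[
 E_u(S_n;\tau>n)\ge E(u+X_1)^+\ge\max(u,s/2)\ge c(u+1).
\]
By Cauchy--Schwarz,
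\[
 P_u(\tau>n)\ge\frac{E_u(S_n;\tau>n)^2}{E_uS_{n\wedge\tau}^2}\ge\frac{c(u+1)^2}{u^2+C(u+1)\sqrt n}\ge c\,h_n(u).\qedhere
\]
\end{proof}

\subsection{Small balls}

\begin{theorem}\label{thm:ball}
Let \(A,\sigma>0\). There are \(\lambda_0,c,C\) such that the following holds if \(\lambda\ge\lambda_0\) and \(E|\bar X_i|^3\le A\), \(\Var X_i\ge\sigma^2\) for all \(i\le n\).
\begin{enumerate}
\item[(i)] If the increments are centred, then \(P_0(\max_{k\le n}|S_k|\le\lambda)\ge e^{-Cn/\lambda^2}\).
\item[(ii)] If \(n\ge\lambda^2\), then \(P_0(\max_{k\le n}|S_k|\le\lambda)\le e^{-cn/\lambda^2}\), whatever the means.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function \(F(x)=(1-x^2)/(1+x^2)\) is at most \(F(0)=1\). It is positive exactly on \((-1,1)\), its third derivative is bounded, and \(F''(\pm1)=1\). By compactness, \(F''\ge\frac12-LF\) on \([-1,1]\) for some \(L>0\). For \(|x|\le1\) and large \(\lambda\), Taylor's formula gives
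\[
 EF(x+X_i/\lambda)\ge F(x)+\frac{EX_i^2}{2\lambda^2}\Bigl(\frac12-LF(x)\Bigr)-\frac C{\lambda^3}\ge e^{-C/\lambda^2}F(x).
\]
Let \(D_k=\{\max_{j\le k}|S_j|\le\lambda\}\). Since \(F(S_k/\lambda)<0\) on \(D_{k-1}\setminus D_k\),
\[
 E_0[F(S_k/\lambda);D_k]\ge E_0[F(S_k/\lambda);D_{k-1}]\ge e^{-C/\lambda^2}E_0[F(S_{k-1}/\lambda);D_{k-1}].
\]
Iterating, \(P_0(D_n)\ge E_0[F(S_n/\lambda);D_n]\ge e^{-Cn/\lambda^2}\).

(ii) There are at least \(n/(2\lambda^2)\) disjoint blocks of \(\lfloor\lambda^2\rfloor\) consecutive increments. On \(D_n\), the sum over each block lies in \([-2\lambda,2\lambda]\). Each sum has variance at least \(\sigma^2\lambda^2/2\). By Berry--Esseen, it lies in that interval with probability at most \(P(|N|\le3/\sigma)+C/\lambda\), which is at most \(e^{-c}\) for large \(\lambda\). The blocks are independent, and (ii) follows.
\end{proof}

\section{The local limit theorem}\label{sec:llt}

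From now on, the laws of the increments belong to \(\calM\).

\begin{lemma}\label{lem:local}
For all \(n\ge1\) and \(x\in\Z-m_n\),
\[
 \Bigl|P_0(\bar S_n=x)-\frac{e^{-x^2/2B_n}}{\sqrt{2\pi B_n}}\Bigr|\le\frac Cn.
\]
In particular, \(\sup_xP_0(\bar S_n=x)\le C/\sqrt n\).
\end{lemma}

\begin{proof}
Let \(\varphi_j(\theta)=Ee^{\mathrm i\theta\bar X_j}\) and \(\gamma_j(\theta)=e^{-\theta^2\Var(X_j)/2}\). For \(|\theta|\le\pi\),
\[
 1-|\varphi_j(\theta)|^2\ge\sum_{k,l}a_ka_l\bigl(1-\cos((k-l)\theta)\bigr)\ge c\theta^2.
\]
Indeed, one term of the sum gives the last bound near \(0\). The sum is continuous, and it has no other zero in \([-\pi,\pi]\) because the differences \(k-l\) with \(a_ka_l>0\) generate \(\Z\).

Thus \(|\varphi_j|,\gamma_j\le e^{-c\theta^2}\) on \([-\pi,\pi]\), while \(|\varphi_j-\gamma_j|\le C|\theta|^3\) by \eqref{eq:mom}. Replacing the factors one at a time,
\[
 \int_{-\pi}^{\pi}\Bigl|\prod_{j\le n}\varphi_j(\theta)-e^{-B_n\theta^2/2}\Bigr|\,d\theta\le\int_{-\pi}^{\pi}Cn|\theta|^3e^{-c(n-1)\theta^2}\,d\theta\le\frac Cn.
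\]
The integral of \(e^{-B_n\theta^2/2}\) over \(|\theta|>\pi\) is exponentially small in \(n\). The claim follows by Fourier inversion.
\end{proof}

\begin{theorem}\label{thm:llt}
For \(n\ge n_0\) and \(x\in\Z-m_n\) with \(|x|\le\rho n\),
\[
 \Bigl|\ln\bigl(\sqrt{2\pi B_n}\,P_0(\bar S_n=x)\bigr)+\frac{x^2}{2B_n}\Bigr|\le C\Bigl(\frac1{\sqrt n}+\frac{|x|^3}{n^2}\Bigr).
\]
\end{theorem}

\begin{proof}
Take \(t=t_x\) from \eqref{eq:saddle}. Under \(P_0^t\), the variable \(\bar S_n\) has mean \(x\) and variance \(H_n''(t)\). By \eqref{eq:tilt} and Lemma~\ref{lem:local} for the tilted class,
\[
 P_0(\bar S_n=x)=e^{H_n(t)-tx}\,\frac{1+O(n^{-1/2})}{\sqrt{2\pi H_n''(t)}}.
\]
By \eqref{eq:H}, we have \(H_n''(t)=B_ne^{O(|t|)}\), \(x=B_nt+O(nt^2)\) and \(H_n(t)=B_nt^2/2+O(n|t|^3)\). Hence
\[
 H_n(t)-tx+\frac{x^2}{2B_n}=\frac{(B_nt-x)^2}{2B_n}+O(n|t|^3)=O(n|t|^3).
\]
It remains to use \(|t|\le C|x|/n\) and \(|x|/n\le n^{-1/2}+|x|^3/n^2\).
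\end{proof}

\section{Estimates with a fixed endpoint}

For \(\lambda\in(0,\infty]\) and real \(u,v\in[0,\lambda]\), let
\[
 q_n(u,v)=P_u\bigl(\bar S_1,\dots,\bar S_n\in[0,\lambda],\ \bar S_n=v\bigr),\qquad d(u)=\min(u+1,\lambda-u+1,\sqrt n).
\]
We call \(u,v\) \emph{compatible} if \(v-u\in\Z-m_n\). Otherwise \(P_u(\bar S_n=v)=0\). The reversed walk
\[
 \rev_k=v-\bar X_n-\dots-\bar X_{n-k+1}
\]
depends only on the last \(k\) increments, and it equals \(\bar S_{n-k}\) on \(\{\bar S_n=v\}\).

\begin{theorem}\label{thm:main}
There are \(n_0,\lambda_0,\rho_0,c,C>0\), depending only on \(\calM\), such that for all \(n\ge n_0\), \(\lambda\in[\lambda_0,\infty]\) and \(u,v\in[0,\lambda]\),
\begin{equation}\label{eq:UB}
 q_n(u,v)\le C\,\frac{d(u)d(v)}{n^{3/2}}\exp\Bigl(-\frac{cn}{\lambda^2}-c\min\Bigl(\frac{(u-v)^2}n,|u-v|\Bigr)\Bigr).
\end{equation}
If moreover \(u,v\) are compatible and \(|u-v|\le\rho_0n\), then
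\begin{equation}\label{eq:LB}
 q_n(u,v)\ge c\,\frac{d(u)d(v)}{n^{3/2}}\exp\Bigl(-\frac{Cn}{\lambda^2}-\frac{C(u-v)^2}n\Bigr).
\end{equation}
\end{theorem}

\subsection{Upper bound}\label{sec:ub}

\begin{proof}[Proof of \eqref{eq:UB}]
Let \(\ell=\lfloor n/4\rfloor\) and \(|t|\le\delta\). The event defining \(q_n(u,v)\) implies \(\bar S_n=v\) and each of
\begin{gather*}
 D_1=\{\bar S_1,\dots,\bar S_\ell\in[0,\lambda]\},\qquad
 D_2=\Bigl\{\max_{k\le\ell}|\bar S_{\ell+k}-\bar S_\ell|\le\lambda\Bigr\},\\
 D_3=\{\rev_1,\dots,\rev_\ell\in[0,\lambda]\}.
\end{gather*}
These events depend on three disjoint blocks of \(\ell\) increments, and at least \(\ell\) increments remain. Conditionally on the three blocks, \(\{\bar S_n=v\}\) has \(P^t\)-probability at most \(C/\sqrt n\), by Lemma~\ref{lem:local}.

Apply Lemma~\ref{lem:drift} under \(P^t\), with \(p=3\) and \(\mu=C|t|\), to \(\bar S\) and, if \(\lambda<\infty\), to \(\lambda-\bar S\). Together with the trivial bound \(1\), this gives
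\[
 P^t_u(D_1)\le C(1+|t|\sqrt n)\,d(u)/\sqrt n.
\]
The same bound holds for \(D_3\), with \(d(v)\) in place of \(d(u)\). Also, \(P^t(D_2)\le Ce^{-cn/\lambda^2}\), by Theorem~\ref{thm:ball}(ii) if \(\ell\ge\lambda^2\) and trivially otherwise.

Multiply these four bounds, and use \eqref{eq:tilt}, \eqref{eq:H} and \((1+|t|\sqrt n)^2\le2e^{nt^2}\). For a constant \(C_1\), we obtain
\[
 q_n(u,v)\le C\,\frac{d(u)d(v)}{n^{3/2}}\exp\Bigl(-\frac{cn}{\lambda^2}+C_1nt^2-t(v-u)\Bigr).
\]
Choose \(t\) of the sign of \(v-u\), with \(|t|=\min(\delta,|v-u|/(2C_1n))\). Then \(C_1nt^2-t(v-u)\le-|t|\,|v-u|/2\), which gives \eqref{eq:UB}.
\end{proof}

\subsection{Lower bound}

We move both ends of the trajectory away from the walls, and then join them inside a tube. In each of the two steps we start from an event of known probability and subtract the unwanted trajectories.

\begin{lemma}\label{lem:escape}
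There are \(K\ge1\), \(\ell_0\) and \(c\) such that, for all \(\ell\ge\ell_0\) and \(u\ge0\),
\[
 P_u\Bigl(\bar\tau>\ell,\ \max_{k\le\ell}|\bar S_k-u|\le K\sqrt\ell,\ \bar S_\ell\ge\sqrt\ell/K\Bigr)\ge c\,h_\ell(u).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:pos} gives \(P_u(\bar\tau>\ell)\ge c\,h_\ell(u)\). By \eqref{eq:second} and Kolmogorov's inequality for the martingale \(\bar S_{k\wedge\bar\tau}-u\),
\[
 P_u\Bigl(\bar\tau>\ell,\ \max_{k\le\ell}|\bar S_k-u|>K\sqrt\ell\Bigr)\le CK^{-2}h_\ell(u).
\]
At most \(1+\sqrt\ell/K\) values of \(\bar S_\ell\) lie in \([0,\sqrt\ell/K)\). Conditioning on the first \(\lfloor\ell/2\rfloor\) steps and using Lemma~\ref{lem:local},
\[
 P_u\bigl(\bar\tau>\ell,\ \bar S_\ell<\sqrt\ell/K\bigr)\le P_u\bigl(\bar\tau>\lfloor\ell/2\rfloor\bigr)\,\frac{C(1+\sqrt\ell/K)}{\sqrt\ell}\le C\bigl(\ell^{-1/2}+K^{-1}\bigr)h_\ell(u).
\]
The constants do not depend on \(K\), so it suffices to take \(K\) and \(\ell_0\) large.
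\end{proof}

\begin{lemma}\label{lem:tube}
There are \(n_1,w_0,c,C\) such that the following holds for \(n\ge n_1\), \(w\ge w_0\) and \(x\in\Z-m_n\) with \(|x|\le\rho n\). If \(I\) is the closed interval with endpoints \(0\) and \(x\), then
\[
 P_0\Bigl(\bar S_n=x,\ \max_{k\le n}\operatorname{dist}(\bar S_k,I)\le w\Bigr)\ge\frac c{\sqrt n}\exp\Bigl(-\frac{Cn}{w^2}-\frac{Cx^2}n\Bigr).
\]
\end{lemma}

\begin{proof}
Let \(t=t_x\) and \(Z_k=\bar S_k-H_k'(t)\). Under \(P^t_0\), this is a centred walk and \(Z_n\in\Z\). The means \(H_k'(t)\) move monotonically from \(0\) to \(x\), so they stay in \(I\). Also, \(H_n(t)-tx\ge-Cx^2/n\) by \eqref{eq:H} and \eqref{eq:saddle}. In view of \eqref{eq:tilt}, it suffices to prove
\begin{equation}\label{eq:Z}
 P_0^t\Bigl(Z_n=0,\ \max_{k\le n}|Z_k|\le w\Bigr)\ge cn^{-1/2}e^{-Cn/w^2}.
\end{equation}
Let \(\ell=\min(n,\lfloor w^2/L^2\rfloor)\), where \(L\ge2\) is fixed below. Once \(L\) is fixed, the choice of \(n_1\) and \(w_0\) makes \(\ell\) as large as needed.

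By Theorem~\ref{thm:ball}(i), with probability at least \(e^{-Cn/\ell}\) we have \(|Z_k|\le\sqrt\ell\) for all \(k\le n-\ell\). Condition on such a trajectory up to time \(n-\ell\). By Lemma~\ref{lem:local}, the event \(\{Z_n=0\}\) now has probability at least \(c_1/\sqrt\ell\), with \(c_1\) independent of \(L\).

Split the last \(\ell\) increments into two halves, of sizes \(\lfloor\ell/2\rfloor\) and \(\lceil\ell/2\rceil\). Suppose that \(Z_n=0\) and that \(|Z_k|>w\ge L\sqrt\ell\) for some \(k\). Then a partial sum of the first half, or a partial sum of the second half read backwards, exceeds \(L\sqrt\ell/2\) in absolute value. By Kolmogorov's inequality, each alternative has probability at most \(C/L^2\). Given the half concerned, \(Z_n=0\) prescribes the sum of the other half, which has probability at most \(C/\sqrt\ell\).

The unwanted trajectories thus have conditional probability at most \(C/(L^2\sqrt\ell)\). Fix \(L\) so that this is at most \(c_1/(2\sqrt\ell)\). The left side of \eqref{eq:Z} is then at least \(\frac12c_1\ell^{-1/2}e^{-Cn/\ell}\). Since \(\ell\le n\) and \(n/\ell\le1+2L^2n/w^2\), this proves \eqref{eq:Z}.
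\end{proof}

\begin{proof}[Proof of \eqref{eq:LB}]
With \(K\) from Lemma~\ref{lem:escape}, set
\[
 \ell=\bigl\lfloor\min\bigl(n/3,\ \lambda^2/(4K)^2\bigr)\bigr\rfloor,\qquad w=\sqrt\ell/K.
\]
Both are large if \(n_0\) and \(\lambda_0\) are large. Moreover, \(w\le K\sqrt\ell\le\lambda/4\) and \(n/w^2\le C(1+n/\lambda^2)\). Consider
\[
 G=\bigl\{\bar S_1,\dots,\bar S_\ell\in[0,\lambda],\ \ \bar S_\ell\in[w,\lambda-w],\ \ |\bar S_\ell-u|\le K\sqrt\ell\bigr\}.
\]
If \(u\le\lambda/2\), then \(G\) contains the event of Lemma~\ref{lem:escape}. If \(u>\lambda/2\), it contains the corresponding event for \(\lambda-\bar S\). Hence \(P_u(G)\ge c\,d(u)/\sqrt n\). The analogous event \(G'\) for \(\rev\) and \(v\) is independent of \(G\), and \(P(G')\ge c\,d(v)/\sqrt n\).

Condition on the first and last \(\ell\) increments, with \(G\cap G'\) satisfied, and put \(x=\rev_\ell-\bar S_\ell\). The event defining \(q_n(u,v)\) occurs if the remaining \(n-2\ell\ge n/3\) steps lead from \(\bar S_\ell\) to \(\rev_\ell\) within distance \(w\) of the interval joining these points. By compatibility, \(x\) lies on the lattice of the sum of these steps. With \(\rho_0=\rho/4\) and \(n_0\) large,
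\[
 |x|\le|u-v|+2K\sqrt n\le\rho n/3.
\]
So Lemma~\ref{lem:tube} applies, and the conditional probability is at least
\[
 cn^{-1/2}\exp\bigl(-Cn/\lambda^2-C(u-v)^2/n\bigr).
\]
Multiplying by \(P_u(G)P(G')\) gives \eqref{eq:LB}.
\end{proof}

\section{The estimates of Ott and Velenik}\label{sec:cor}

It remains to match our statements with the list in \cite[Section~1.2]{OV}.

\subsection{Free endpoint and local limit theorem}

A centred variable satisfies \(E|X|=2E(X\one_{\{X>0\}})\). So Theorem~\ref{thm:pos} with \(p=4\) contains the positivity bounds \cite[Lemmas~3.6 and~3.8]{OV}. For the lower bound, note that \(h_n(u)\ge(u+1)/((A'+1)\sqrt n)\) when \(u\le A'\sqrt n\).

Theorem~\ref{thm:ball}(i), applied with \(\lambda/2\), gives \cite[Lemma~3.3]{OV}, and part (ii) gives \cite[Lemma~3.4]{OV}.

For \(|x|\le n^\alpha\) with \(\alpha<2/3\), the error in Theorem~\ref{thm:llt} is \(O(n^{-\min(2-3\alpha,1/2)})\). This implies \cite[Theorem~4.1]{OV}, which has \(1/3\) in place of \(1/2\).

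\subsection{Bridges, excursions and tails}

\begin{corollary}\label{cor:all}
Fix \(\alpha<1\), \(\beta<1/2\) and \(K>0\). Let \(n\) be large enough, \(\lambda\ge\lambda_0\), and let \(u,v\in[0,\lambda]\) be compatible.
\begin{enumerate}
\item[(a)] If \(\sqrt n\le\lambda\le\infty\) and \(|u-v|\le n^\alpha\), then
\[
 q_n(u,v)\asymp\frac{d(u)d(v)}{n^{3/2}}\,e^{-\Theta((u-v)^2/n)}.
\]
\item[(b)] If \(\lambda\le K\sqrt n\), then
\[
 q_n(u,v)\asymp\frac{(\min(u,\lambda-u)+1)(\min(v,\lambda-v)+1)}{\lambda^3}\,e^{-\Theta(n/\lambda^2)}.
\]
\item[(c)] If \(\lambda\le\sqrt n\), \(x\in\Z-m_n\) and \(|x|\le\lambda\), then
\[
 P_0\Bigl(\max_{k\le n}|\bar S_k|\le\lambda,\ \bar S_n=x\Bigr)\asymp\frac{\lambda-|x|+1}{\lambda^2}\,e^{-\Theta(n/\lambda^2)}.
\]
\item[(d)] If \(\lambda=\infty\), \(1\le t\le n^\beta\), \(u,v\le t\sqrt n/2\) and \(n/3\le k\le2n/3\), then
\[
 P_u\bigl(\bar\tau>n,\ \bar S_k\ge t\sqrt n,\ \bar S_n=v\bigr)\asymp\frac{d(u)d(v)}{t\,n^{3/2}}\,e^{-\Theta(t^2)}.
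\]
\end{enumerate}
\end{corollary}

Part (a) gives \cite[Lemmas~6.1 and~6.2]{OV} when \(\lambda=\infty\), and \cite[Theorem~7.3]{OV} when \(\lambda<\infty\). Parts (b), (c) and (d) give, respectively, Lemmas~7.1 and~7.2, Theorem~5.5, and Lemma~7.4 of~\cite{OV}. This exhausts the list.

\begin{proof}
(a) This is Theorem~\ref{thm:main}, since \(n/\lambda^2\le1\) and \(n^\alpha\le\min(1,\rho_0)\,n\) for large \(n\).

(b) Here \((u-v)^2/n\le K^2\) and \(d(u)\asymp\min(u,\lambda-u)+1\), and likewise for \(v\). With \(z=n/\lambda^2\), we have \(n^{-3/2}=\lambda^{-3}z^{-3/2}\) and \(e^{-z}\le z^{-3/2}\le K^3\). Insert this in Theorem~\ref{thm:main}.

(c) Apply (b) to the interval \([0,2\lambda]\), with \(u=\lambda\) and \(v=\lambda+x\).

(d) Decompose according to the value \(x\ge t\sqrt n\) of \(\bar S_k\), and apply Theorem~\ref{thm:main} before and after time \(k\). Both \(x-u\) and \(x-v\) lie in \([x/2,x]\), and \(\min(x^2/n,x)\ge tx/\sqrt n\). By \eqref{eq:UB}, the contribution of \(x\) is at most \(Cd(u)d(v)n^{-2}e^{-ctx/\sqrt n}\). Summing the geometric series gives the upper bound. For the lower bound, keep only the values \(x\le2t\sqrt n\). There are at least \(\sqrt n/2\) of them. Since \(2t\sqrt n\le\rho_0n/3\) for large \(n\), each contributes at least \(c\,d(u)d(v)n^{-2}e^{-Ct^2}\) by \eqref{eq:LB}. As \(t\ge1\), this is enough.
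\end{proof}

\end{document}
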